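\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
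\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Varadhan's formulas with data of arbitrary sign]{Short-time behavior of caloric functions \\ with data of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy-Dirichlet problem for a heat equation in non-divergence form, with Lipschitz coefficients, in any bounded domain which is regular for the Dirichlet problem. No condition is imposed on the sign of the initial or boundary values. We prove that $-4t\log|u|$ converges, in $L^p_\loc$ for every finite $p$, to the squared intrinsic distance from the set where the data do not vanish. Varadhan's formula was so far known only away from the points equidistant from the positive and the negative data, and these points may fill an open set. The convergence need not hold almost everywhere, and the result fails for H\"older coefficients.
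\par
For the resolvent equation, we obtain the analogous formula outside a set of parameters of finite logarithmic measure. In general, this set cannot be dropped. We remove it for the Laplace operator with zero initial values in a $C^{1,1}$ domain, when either the domain is convex or the boundary values are non-zero on a dense set.
\end{abstract}

\maketitle

\section{Introduction}

We determine the exponential rate, for small times, of the solutions of parabolic Cauchy-Dirichlet problems whose data have arbitrary sign. For positive solutions, the rate is given by Varadhan's formula. We show that cancellations between the positive and negative parts of the data do not alter it, and we study the same question for the resolvent equation.

\subsection{Varadhan's formulas}
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain and let $L=\tr[A(x)\na^2]$ be uniformly elliptic. Given $u_0\in L^2(\Om)$ and $f\in C(\pa\Om)$, we consider the solution $u$ of
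\begin{equation}\label{heat}
u_t=Lu \ \mbox{ in } \Om\times(0,\infty),\quad u=u_0 \ \mbox{ on } \Om\times\{0\},\quad u=f \ \mbox{ on } \pa\Om\times(0,\infty).
\end{equation}
Its transform $U_\ve=\ve^{-2}\int_0^\infty e^{-t/\ve^2}u\,dt$ solves
\begin{equation}\label{resolvent}
U_\ve-\ve^2LU_\ve=u_0 \ \mbox{ in } \Om,\quad U_\ve=f \ \mbox{ on } \pa\Om.
\end{equation}
We set
$$
\cS=\{z\in\pa\Om: f(z)\ne0\}\cup\supp u_0,\qquad \Om_0=\Om\setminus\supp u_0,
$$
where the essential support is taken relative to $\Om$. We denote by $d_\cS$ the distance from $\cS$, measured inside $\Om$ in the metric $A^{-1}$ (see Section \ref{sec:distance}). Varadhan's formulas read
\begin{equation}\label{varadhan}
\lim_{t\to0^+}\bigl[-4t\log|u|\bigr]=d_\cS^2,\qquad \lim_{\ve\to0^+}\bigl[-\ve\log|U_\ve|\bigr]=d_\cS .
\end{equation}

For $u_0=0$ and $f=1$, they go back to \cite{Va}; see \cite{EI} for the approach by viscosity solutions. For heat kernels and positive data, formulas of this kind hold in very general settings \cite{No,HR}.

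The closest work to ours is that of Berti, Magnanini and Marini \cite{BMM1}. They take $u_0=0$ and $\pa\Om$ of class $C^{1,1}$, and prove \eqref{varadhan} for $f\ge0$ (\cite[Theorem 1.1]{BMM1}). When $f$ changes sign, they deduce \eqref{varadhan} outside the set
$$
G=\{x\in\Om: d_{\cS^+}(x)=d_{\cS^-}(x)\}.
$$
Here and below, $\cS^\pm$ is the set $\cS$ associated with the data $u_0^\pm$, $f^\pm$, and $d_\varnothing=\infty$. Outside $G$, one of two positive solutions dominates the other. On $G$, the two have the same rate and may cancel. The set $G$ can have interior points (\cite[Example 2.4]{BMM1}), and the behavior on $G$ is left open in \cite[Remark 3.9]{BMM1}. The sequel \cite{BMM2} also uses the formula only outside $G$.

\subsection{Data of arbitrary sign}
Since $u$ may vanish inside $\Om$, the meaning of \eqref{varadhan} must be specified. We call a set $E\subset(0,1)$ \emph{thin} if $\int_E dt/t<\infty$. Our main result is the following.

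\begin{thm}[Varadhan's formula without sign conditions]\label{thm:parabolic}
Let $\Om$ be a bounded domain, regular for the Dirichlet problem, and let $A$ be Lipschitz continuous and uniformly elliptic. Let $u_0\in L^2(\Om)$ and $f\in C(\pa\Om)$ be not both zero. Then the solution of \eqref{heat} has the following properties.
\begin{enumerate}[(i)]
\item For every $1\le p<\infty$,
$$
-4t\log|u(\cdot,t)|\to d_\cS^2 \ \mbox{ in } L^p_\loc(\Om), \ \mbox{ as } t\to0^+.
$$
\item For every non-empty open set $\om\subseteq\Om$,
$$
\lim_{t\to0^+}\bigl[-4t\log\|u(\cdot,t)\|_{L^2(\om)}\bigr]=\inf_\om d_\cS^2 .
$$
\item For almost every $x\in\Om$, there is a thin set $E_x$ such that $-4t\log|u(x,t)|\to d_\cS(x)^2$ as $t\to0^+$, $t\notin E_x$.
\end{enumerate}
\end{thm}

No time and no part of $G$ is excluded in (i) and (ii). The theorem is optimal in two respects. First, the pointwise limit may fail to exist at every point of an open set, even for the Laplace operator in a ball, with $u_0=0$ and $f$ smooth (Example \ref{ex:pointwise}). Thus, $p=\infty$ is not allowed in (i) and $E_x$ is needed in (iii). Secondly, for $N\ge3$, Lipschitz continuity cannot be replaced by H\"older continuity of any order less than one (Example \ref{ex:holder}).

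As a by-product, the interior statements of \cite[Theorem 1.1 and Corollary 1.2]{BMM1} hold with no smoothness of $\pa\Om$ and with general initial values.

\begin{cor}[Uniform convergence outside $G$]\label{cor:uniform}
Under the assumptions of Theorem \ref{thm:parabolic}, the first formula in \eqref{varadhan} holds locally uniformly in $\Om\setminus G$, and the second in $\Om_0\setminus G$. (For non-negative data, $G=\varnothing$.)
\end{cor}

\subsection{The resolvent equation}
Without positivity, the two formulas in \eqref{varadhan} are no longer equivalent.

\begin{thm}[The elliptic formula]\label{thm:elliptic}
Under the assumptions of Theorem \ref{thm:parabolic}, there is a thin set $E$ such that, as $\ve\to0^+$ with $\ve\notin E$:
\begin{enumerate}[(i)]
\item $-\ve\log|U_\ve|\to d_\cS$ in $L^p_\loc(\Om_0)$, for every $1\le p<\infty$;
\item $-\ve\log\|U_\ve\|_{L^2(\om)}\to\inf_\om d_\cS$, for every non-empty open set $\om\subseteq\Om$.
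\end{enumerate}
Moreover, for almost every $x\in\Om_0$, we have that $-\ve\log|U_\ve(x)|\to d_\cS(x)$ as $\ve\to0^+$ outside a thin set depending on $x$.
\end{thm}

The statement is false with $E=\varnothing$, as Example \ref{ex:thin} shows. In that example $u_0\ne0$. For boundary data alone, we can remove $E$ in two cases.

\begin{thm}[No exceptional set]\label{thm:laplace}
Let $L=\Delta$, $u_0=0$, $f\not\equiv0$, and let $\pa\Om$ be of class $C^{1,1}$. If either $\Om$ is convex or $\ol\cS=\pa\Om$, then items (i) and (ii) of Theorem \ref{thm:elliptic} hold with $E=\varnothing$.
\end{thm}

We do not know whether $E$ can be removed, when $u_0=0$, for general domains and coefficients.

\subsection{On the proofs}
Both $u$ and $U_\ve$ are Laplace transforms of one solution $w$ of the wave equation (see \cite{Ka} for this transmutation). In Section \ref{sec:arrival}, we show that $w$ reaches each point $x$ exactly at time $d_\cS(x)$. The key step, Lemma \ref{lem:slope}, is a case of Tataru's unique continuation theorem \cite{Ta} (see also \cite{LL}). We prove it directly for Lipschitz coefficients, using a Gaussian transform in time, as in \cite{Ro}, and an elliptic Carleman estimate, as in \cite[Ch.~VIII]{Ho}.

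A theorem of Ahlfors and Heins \cite{AH} then gives the rates outside a thin set. In the parabolic case, this set disappears, because smallness at a time $t$ persists on an interval $[t,(1+\te)t]$. The convergence in $L^p_\loc$ comes from a Remez-type inequality, which we obtain by adapting the induction on the doubling index of Logunov and Malinnikova \cite{LM}. For Theorem \ref{thm:laplace}, we use the Carleman estimate as a substitute for the comparison principle. Carleman estimates were used for related lower bounds on Schr\"odinger eigenfunctions in \cite{TW}.

\section{General assumptions and notations}

\subsection{The matrix $A(x)$}
The symmetric matrix $A$ is Lipschitz continuous on $\RR^N$ with constant $\La$, and $\La^{-1}I\le A\le\La I$. Hence $Lv=\dv(A\na v)-\lan b,\na v\ran$, where $b_j=\sum_i\pa_iA_{ij}$ is bounded. We write $|v|_A=\lan A^{-1}v,v\ran^{1/2}$ for vectors and $|\xi|_*=\lan A\xi,\xi\ran^{1/2}$ for gradients.

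We shall often add a variable $y\in\RR$ and consider solutions $T(x,y)$ of
\begin{equation}\label{lifted}
LT+T_{yy}=0 .
\end{equation}
Weak solutions are of class $C^2$ and satisfy the usual interior estimates. We denote by $\cB_r(x)$ the ball of $\RR^{N+1}$ with center $(x,0)$ and radius $r$, and set
$$
M_T(x,r)=\sup_{\cB_r(x)}|T|.
$$

\subsection{The domain $\Om$ and the solutions}
Every point of $\pa\Om$ is assumed to be regular for the Laplace operator. Let $L_D$ be the Dirichlet realization of $L$ in $L^2(\Om)$, with form domain $H^1_0(\Om)$. We use the following standard consequences of Wiener's criterion and elliptic regularity (see \cite[Ch.~8]{GT} and \cite{AB}).
\begin{enumerate}[(a)]
\item There is $h\in C(\ol\Om)\cap C^2(\Om)$ with $Lh=0$ in $\Om$ and $h=f$ on $\pa\Om$.
\item For large $\la$, $(\la^2-L_D)^{-1}$ maps $L^\infty(\Om)$ into the space $C_0(\Om)$ of continuous functions vanishing on $\pa\Om$. For large $k$, $D(L_D^k)\subset C_0(\Om)$.
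\end{enumerate}
The solutions of \eqref{heat} and \eqref{resolvent} are
$$
u(t)=h+e^{tL_D}(u_0-h),\qquad U_\ve=h+(1-\ve^2L_D)^{-1}(u_0-h).
$$

\subsection{The distance $d_\cS$}\label{sec:distance}
For $x\in\Om$, $d_\cS(x)$ is the infimum of the lengths $\int_0^1|\ga'|_A$ of the Lipschitz paths $\ga:[0,1]\to\ol\Om$ with $\ga(0)=x$, $\ga([0,1))\subset\Om$, and $\ga(1)\in\cS$.

If $z\in\pa\Om$, $f(z)\ne0$, and $x\in\Om$ is close to $z$, then the boundary points nearest to $x$ belong to $\cS$. Hence
\begin{equation}\label{d-boundary}
d_\cS(x)\to0 \ \mbox{ as } x\to z .
\end{equation}
Since $\Om$ is connected, $d_\cS$ is finite. It is locally Lipschitz, with $|\na d_\cS|_*\le1$ almost everywhere, and it is positive exactly on $\Om_0$.

\subsection{The wave $w$ and its arrival time}
The operator $L_D$ differs from a self-adjoint one by a bounded operator from $H^1_0(\Om)$ to $L^2(\Om)$. Thus, it generates a cosine function $\cC(s)$, $s\in\RR$ (see \cite[\S3.14]{ABHN}). Set
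$$
w(s)=h+\cC(s)(u_0-h).
$$
This is an even continuous function with values in $L^2(\Om)$. It satisfies $w(0)=u_0$ and $\|w(s)\|_2\le C(\|u_0\|_2+\|h\|_2)\,e^{\la_0|s|}$, for some $\la_0$. The Weierstrass and resolvent formulas for $\cC$ (\cite[\S3.14]{ABHN}) give, for $t>0$ and small $\ve>0$,
\begin{equation}\label{transmutation}
u(t)=\frac1{\sqrt{\pi t}}\int_0^\infty e^{-s^2/4t}w(s)\,ds,\qquad U_\ve=\frac1\ve\int_0^\infty e^{-s/\ve}w(s)\,ds .
\end{equation}
Let $\chi$ be smooth and decay, with all its derivatives, faster than any exponential. Set $w_\chi=\int_\RR\chi(s)w(s)\,ds$. Integrating by parts, we see that $w_\chi-(\int\chi)h\in D(L_D^k)$ for every $k$, and hence
\begin{equation}\label{smoothing}
Lw_\chi=w_{\chi''},\qquad w_\chi\in C(\ol\Om),\qquad w_\chi=\Bigl(\int\chi\Bigr)f \ \mbox{ on } \pa\Om .
\end{equation}

For an open set $\om\subseteq\Om$ and a point $x\in\Om$, we define the \emph{arrival times}
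$$
\tau(\om)=\inf\{s\ge0: w(s)\ne0 \mbox{ in } L^2(\om)\},\qquad \tau(x)=\sup_{r>0}\tau(B_r(x)\cap\Om).
$$
The function $\tau:\Om\to[0,\infty]$ is lower semicontinuous, $\tau(\om)=\inf_\om\tau$, and $w(x,s)=0$ for almost every $(x,s)$ with $|s|<\tau(x)$.

By \eqref{smoothing}, the function
$$
T_t(x,y)=\frac1{\sqrt{4\pi t}}\int_\RR e^{-(s-iy)^2/4t}w(x,s)\,ds
$$
solves \eqref{lifted} in $\Om\times\RR$. It is real, even in $y$, and $T_t(\cdot,0)=u(t)$. If $\rho\ge0$, $\tau\ge\rho$ on $\om$, and $0<t\le1$, then
\begin{equation}\label{upper}
\|T_t(\cdot,y)\|_{L^2(\om)}\le C_\rho\bigl(\|u_0\|_2+\|h\|_2\bigr)\,t^{-1/2}e^{(y^2-\rho^2)/4t}.
\end{equation}
By the interior estimates, if $\tau\ge\rho$ on $B_{2r}(x)\subset\Om$, we get
\begin{equation}\label{upper-sup}
\limsup_{t\to0^+}4t\log M_{T_t}(x,r)\le4r^2-\rho^2 .
\end{equation}

\section{The arrival time}\label{sec:arrival}

The aim of this section is to prove that $\tau=d_\cS$. One inequality is the finite speed of propagation.

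\begin{lem}[Finite speed]\label{lem:speed}
It holds that $\tau\ge d_\cS$ in $\Om$.
\end{lem}

\begin{proof}
We use an Agmon-type estimate. Let $d_\cS\ge\rho>0$ on an open set $\om$, fix $0<\eta<\min(1,\rho/2)$, and put $\la=1/\ve$. The function
$$
\zeta=\min\{(d_\cS-\eta)_+/\eta,\,1\}\;e^{(1-\eta)\la\min(d_\cS,\rho)}
$$
is bounded and locally Lipschitz, $\zeta u_0=0$, and $|\na\zeta|_*\le(1-\eta)\la\zeta+\eta^{-1}e^{2\la\eta}$.

Write $U_\ve=U'+U''$, where $U'$ has data $(0,f)$ and $U''$ has data $(u_0,0)$. Let $v$ be either $U''$ or $(\pm U'-\de)_+$, with $\de>0$. Then $\zeta^2v\in H^1_0(\Om)$. For $U''$, this is because $U''\in H^1_0(\Om)$. In the other case, $\zeta v$ has compact support, by \eqref{d-boundary} and the continuity of $U'$ on $\ol\Om$. Testing the equation with $\zeta^2v$ gives
$$
\int_\Om|\na(\zeta v)|_*^2-v^2|\na\zeta|_*^2+\zeta v\,\lan b,\na(\zeta v)-v\na\zeta\ran+\la^2\zeta^2v^2\le0 .
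$$
Hence $\la\|\zeta v\|_2\le\|v\,(|\na\zeta|_*+C\zeta)\|_2$. For large $\la$, we get $\|\zeta v\|_2\le C_\eta e^{2\la\eta}\|v\|_2$, and $\|v\|_2$ is bounded uniformly in $\la$ and $\de$.

Letting $\de\to0$, we obtain $\|U_\ve\|_{L^2(\om)}\le C_\eta e^{2\la\eta-(1-\eta)\la\rho}$. As $\eta$ is arbitrary, \eqref{transmutation} and Lemma \ref{lem:AH} give $\tau(\om)\ge\rho$.
\end{proof}

For the opposite inequality, we need the following form of Carleman's method. In it, $C_n$ is a constant depending only on $n$.

\begin{lem}[Exponential gain]\label{lem:carleman}
Let $\cA$ be a symmetric matrix, Lipschitz with constant $\La_1\ge0$ in a neighborhood $\cU$ of $X_0\in\RR^n$, with $\cA(X_0)=I$. Let $\kappa\in\{0,1\}$, let $\Phi$ be smooth, and set $P=\na\Phi(X_0)$, $H=\na^2\Phi(X_0)$, $\eta=C_n\La_1|P|$. Assume that, for some $\beta\in\RR$,
\begin{equation}\label{convexity}
H+\beta I>\eta I,\qquad \lan HP,P\ran-\beta\,(|P|^2-\kappa)>\eta\,(|P|^2+\kappa).
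\end{equation}
For $\mu$ in an unbounded set of positive numbers, let $T_\mu\in C^2(\cU)$ satisfy
$$
\tr[\cA\na^2T_\mu]=\kappa\mu^2T_\mu,\qquad \|e^{\mu\Phi}T_\mu\|_{L^2(\cU)}\le e^{o(\mu)} .
$$
Then there are $\de>0$ and a neighborhood $\cU'$ of $X_0$ such that $\|e^{\mu\Phi}T_\mu\|_{L^2(\cU')}\le e^{-\de\mu}$ for large $\mu$.
\end{lem}

\begin{proof}
(i) For small $\sigma>0$, the function $\Psi=\Phi-\sigma|X-X_0|^2$ still satisfies \eqref{convexity}. We now let $H$ denote its Hessian at $X_0$. Set $Z=\cA\na\Psi$ and $q=\lan Z,\na\Psi\ran-\kappa$. For a real $v\in C^2_c(B_{2r}(X_0))$, we have
$$
\mathcal Pv:=e^{\mu\Psi}\bigl(\tr[\cA\na^2]-\kappa\mu^2\bigr)(e^{-\mu\Psi}v)=\mathcal P_1v+\mathcal P_2v+O(|\na v|+\mu|v|),
$$
where $\mathcal P_1v=\dv(\cA\na v)+\mu^2qv$ and $\mathcal P_2v=-2\mu\lan Z,\na v\ran$. Integration by parts gives
\begin{align*}
\int\mathcal P_1v\,\mathcal P_2v&=\mu\int\bigl[2\cA_{ij}\,\pa_iZ_k\,v_jv_k-\pa_k(Z_k\cA_{ij})\,v_iv_j\bigr]+\mu^3\int\dv(qZ)\,v^2,\\
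-\int v\,\mathcal P_1v&=\int\lan\cA\na v,\na v\ran-\mu^2qv^2 .
\end{align*}
Add $\mu(\tr H+2\beta)$ times the second identity to the first, and freeze the coefficients at $X_0$. Up to terms vanishing with $r$, each derivative falling on $\cA$ produces an error of size $\La_1|P|$ in the gradient terms and $\La_1|P|(|P|^2+\kappa)$ in the others. Thus, for a suitable $C_n$, the sum is at least
\begin{multline*}
2\mu\int\bigl\lan(H+(\beta-\eta-o(1))I)\na v,\na v\bigr\ran\\
+2\mu^3\int\bigl[\lan HP,P\ran-\beta(|P|^2-\kappa)-\eta(|P|^2+\kappa)-o(1)\bigr]v^2,
\end{multline*}
where $o(1)\to0$ as $r\to0$. Fix $r$ small, with $\ol{B_{3r}(X_0)}\subset\cU$. By \eqref{convexity},
\begin{align*}
c\int\mu|\na v|^2+\mu^3v^2&\le\int\mathcal P_1v\,\mathcal P_2v+C\mu\|\mathcal P_1v\|_2\|v\|_2\\
&\le\tfrac12\|\mathcal P_1v+\mathcal P_2v\|_2^2+C\mu^2\|v\|_2^2 .
\end{align*}
For large $\mu$, the lower order terms are absorbed, and $\|v\|_2\le\|\mathcal Pv\|_2$. The same then holds for complex $v$.

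(ii) Take $v=e^{\mu\Psi}\chi T_\mu$, where $\chi\in C_c^\infty(B_{2r}(X_0))$ equals $1$ on $B_r(X_0)$. Then $\mathcal Pv$ is supported where $\Psi\le\Phi-\sigma r^2$. Caccioppoli's inequality with the weight $e^{2\mu\Phi}$ gives
$$
\|\mathcal Pv\|_2\le C\mu\,e^{-\mu\sigma r^2}\|e^{\mu\Phi}T_\mu\|_{L^2(\cU)} .
$$
Since $\Psi\ge\Phi-\sigma r^2/4$ on $B_{r/2}(X_0)$, the claim follows with $\de=\sigma r^2/2$.
\end{proof}

\begin{lem}[The slope of $\tau$]\label{lem:slope}
Let $\varphi$ be smooth. If $\tau-\varphi$ has a finite local minimum at $x_0\in\Om_0$, then $|\na\varphi(x_0)|_*\le1$.
\end{lem}

\begin{proof}
After an affine change of variables, $x_0=0$ and $A(0)=I$. We can assume that $\varphi(0)=\tau(0)$, which is positive by Lemma \ref{lem:speed}. Suppose that $\xi=\na\varphi(0)$ satisfies $|\xi|>1$. For $0<a<\tau(0)/2$, set $s_0=\tau(0)-a$ and
$$
T_\mu(x,y)=\int_\RR e^{-\frac\mu2(s-s_0-iy)^2}w(x,s)\,ds,\qquad \Phi(x,y)=\frac{(\varphi(x)-s_0)^2-y^2}2 .
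$$
By \eqref{smoothing}, $T_\mu$ solves \eqref{lifted}.

For $x$ near $0$, $w(x,s)$ vanishes unless $|s|\ge\varphi(x)$, and in that case $|s-s_0|\ge\varphi(x)-s_0>0$. Hence, for $\mu\ge1$,
\begin{align*}
e^{\mu\Phi}|T_\mu|&\le\int_\RR e^{-\frac\mu2[(s-s_0)^2-(\varphi(x)-s_0)^2]}|w(x,s)|\,ds\\
&\le C\int_\RR e^{-\frac12(s-s_0)^2}|w(x,s)|\,ds .
\end{align*}
Thus, $e^{\mu\Phi}T_\mu$ is bounded in $L^2$ near the origin of $\RR^{N+1}$. At the origin,
$$
P=(a\xi,0),\qquad H=\begin{pmatrix}\xi\otimes\xi+a\na^2\varphi(0)&0\\0&-1\end{pmatrix}.
$$
Choose $1<\beta<|\xi|^2$. As $a\to0$, we have $\eta=O(a)$, while
$$
H+\beta I\ge(\beta-1-O(a))I,\qquad \lan HP,P\ran=(|\xi|^2+O(a))|P|^2 .
$$
So \eqref{convexity} holds with $\kappa=0$, if $a$ is small.

Since $\Phi(0,0)=a^2/2$, Lemma \ref{lem:carleman} and the interior estimates give $\de>0$ and a ball $\om$ centered at $0$ such that
$$
\|T_\mu(\cdot,0)\|_{L^2(\om)}\le e^{-\mu(a^2+\de)/2} \ \mbox{ for large } \mu .
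$$
We can take $\de$ and $\om$ so small that $a^2+\de<s_0^2$ and $\tau(\om)>s_0$. Now,
$$
T_\mu(\cdot,0)=\int_0^\infty e^{-\mu r^2/2}\bigl[w(s_0+r)+w(s_0-r)\bigr]dr
$$
is a Laplace transform in the variable $r^2/2$. By Lemma \ref{lem:AH}, the bracket vanishes on $\om$ for $r^2<a^2+\de$. For these $r$, we have $w(s_0-r)=0$ on $\om$, and hence $w(s_0+r)=0$ on $\om$. Therefore $\tau(\om)\ge s_0+\sqrt{a^2+\de}>\tau(0)$, which is absurd.
\end{proof}

\begin{prop}\label{prop:arrival}
It holds that $\tau=d_\cS$ in $\Om$.
\end{prop}

\begin{proof}
(i) We first show that, for every Lipschitz path $\ga:[0,1]\to\Om_0$,
\begin{equation}\label{lipschitz}
\tau(\ga(0))\le\tau(\ga(1))+\int_0^1|\ga'|_A .
\end{equation}
Fix $x_1\in\Om_0$ and $\te>1$, and let $\|\cdot\|$ be the norm $|\cdot|_A$ frozen at $x_1$. Choose $r$ so that the ball $\{\|z-x_1\|\le3r\}$ lies in $\Om_0$ and $\te^2A(z)>A(x_1)$ on it. Let $\psi$ be smooth on $[0,2r)$, with $\psi(s)=\te s$ on $[0,r]$, $\psi'\ge\te$, and $\psi\to\infty$ at $2r$.

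Take $x,x'$ within $\|\cdot\|$-distance $r/2$ of $x_1$, with $\tau(x')<\infty$. The function $z\mapsto\tau(z)+\psi(\|z-x\|)$ attains a finite minimum. By Lemma \ref{lem:slope}, it can only do so at $z=x$. Hence $\tau(x)\le\tau(x')+\te\|x-x'\|$. Subdividing $\ga$ and letting $\te\to1$, we get \eqref{lipschitz}.

(ii) On $\supp u_0$, both $\tau$ and $d_\cS$ vanish. By Lemma \ref{lem:speed}, it remains to exclude that $\tau(x)>d_\cS(x)$ at some $x\in\Om_0$. In that case, there are $c>0$ and a path $\ga$ from $x$ to a point $z\in\cS$, of length less than $\tau(x)-2c$. Stopping it when it first meets $\supp u_0$, we can assume that $\ga([0,1))\subset\Om_0$. By \eqref{lipschitz}, $\tau\ge2c$ on $\ga([0,1))$.

Suppose that $z\in\pa\Om$. Take $\chi\in C_c^\infty(-c,c)$ with $\int\chi=1$. Then $w_\chi$ vanishes on $\ga([0,1))$, and \eqref{smoothing} gives $f(z)=0$, a contradiction.

Suppose instead that $z\in\supp u_0$. Take $x'\in\ga([0,1))$ close to $z$, so that $r=\dist(x',\supp u_0)$ is small. By \eqref{lipschitz}, $\tau\ge c$ on $B_r(x')$. We use \eqref{upper-sup} with radius $r/2$ and $\rho=c$, and with radius $4r$ and $\rho=0$. Lemma \ref{lem:classical} (ii) then yields
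$$
\limsup_{t\to0^+}4t\log\sup_{B_{2r}(x')}|u(t)|\le\alpha(r^2-c^2)+64r^2,
$$
where $\alpha>0$ does not depend on $r$. For small $r$, the right-hand side is negative. Since $u(t)\to u_0$ in $L^2(\Om)$, we get $u_0=0$ on $B_{2r}(x')$, against the definition of $r$.
\end{proof}

\section{The Varadhan formulas with data of arbitrary sign}

\subsection{A Remez-type inequality}
The next lemma turns lower bounds on suprema into integral bounds on logarithms. It is a variant, on a hyperplane and for equations in non-divergence form, of the Remez inequality in \cite{LM}. The constants $k_0$ and $r_0$ are those of Lemma \ref{lem:classical}. For a closed cube $Q\subset\RR^N$, we set $m(Q)=\max_Q|T(\cdot,0)|$.

\begin{lem}\label{lem:remez}
Let $Q_0$ be a cube with center $z_0$ and diameter $\ell_0\le r_0/2$. Let $T$ be a bounded solution of \eqref{lifted} in $\cB_{3k_0\ell_0}(z_0)$, even in $y$, with $m(Q_0)>0$. Then, for $1\le p<\infty$,
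$$
\Bigl(\frac1{|Q_0|}\int_{Q_0}\log^p\frac{m(Q_0)}{|T(x,0)|}\,dx\Bigr)^{1/p}\le C\Bigl(1+\log\frac{M_T(z_0,3k_0\ell_0)}{m(Q_0)}\Bigr),
$$
where $C$ depends only on $N$, $\La$ and $p$.
\end{lem}

\begin{proof}
We write $M=M_T$. For a cube $Q\subseteq Q_0$ of diameter $\ell$, set
$$
\cN(Q)=1+\sup\Bigl\{\log\frac{M(x,2r)}{M(x,r)}: x\in Q,\ 0<r\le\ell\Bigr\}.
$$
This index is monotone in $Q$. Let $z\in Q$ and $\ell\le R\le\ell_0$. Lemma \ref{lem:classical} (i), applied with radius $2R$, gives
\begin{equation}\label{index}
\cN(Q)\le C_*\Bigl(1+\log\frac{M(z,3k_0R)}{M(z,R)}\Bigr),
\end{equation}
whenever $\cB_{3k_0R}(z)\subseteq\cB_{3k_0\ell_0}(z_0)$. We take $C_*\ge1$.

Divide $Q$ into $K^N$ equal cubes $Q'$. By Lemma \ref{lem:classical} (ii), for each of them,
\begin{equation}\label{loss}
\log\frac{m(Q)}{m(Q')}\le\log\frac{M(z,2\ell)}{m(Q')}\le C_K\,\cN(Q).
\end{equation}

(i) \emph{One cube is better.} Let $z\in Q$ satisfy $|T(z,0)|=m(Q)$, and let $Q_*$ be a cube of the subdivision containing $z$. Take $K=(3k_0)^J$. We have $M(z,R)\ge m(Q)$ for every $R$, while \eqref{loss} with $K=1$ gives $M(z,2\ell)\le e^{C_1\cN(Q)}m(Q)$. Hence, one of the radii $R=(3k_0)^{-j}\ell$, $1\le j\le J$, satisfies
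$$
\log\frac{M(z,3k_0R)}{M(z,R)}\le\frac{C_1\cN(Q)}J .
$$
If $J\ge4C_*C_1$, then \eqref{index}, applied to $Q_*$, gives
$$
\cN(Q_*)\le C_*+\cN(Q)/4 .
$$
Set $\nu_0=4C_*$. If $\cN(Q)\le\nu_0$, the gradient estimate gives $|\na T|\le Ce^{C_1\nu_0}m(Q)/\ell$ on $Q\times\{0\}$. We fix $J$ so large that, in this case, $|T(\cdot,0)|\ge m(Q)/2$ on $Q_*$.

(ii) \emph{Iteration.} For $k>0$, let $F(\nu)$ be the supremum of
$$
\frac1{|Q|}\int_Q\min\Bigl\{k,\ \log\frac{m(Q)}{|T(x,0)|}\Bigr\}dx
$$
over the cubes $Q\subseteq Q_0$ with $\cN(Q)\le\nu$, or $0$ if there are none. Put $q=K^{-N}$. From \eqref{loss} and item (i), we obtain
\begin{align*}
F(\nu)&\le C_K\nu+(1-q)F(\nu)+qF(\nu/2) \quad\mbox{for } \nu\ge\nu_0,\\
F(\nu_0)&\le C_K\nu_0+(1-q)F(\nu_0)+q\log2 .
\end{align*}
Since $F$ is finite and non-decreasing, $F(\nu)\le C\nu$ for $\nu\ge1$, with $C$ independent of $k$.

Let $k\to\infty$. On every cube $Q\subseteq Q_0$, the mean of $\log(m(Q)/|T(\cdot,0)|)$ is then at most $C\cN(Q_0)$. In particular, the BMO seminorm of $\log|T(\cdot,0)|$ on $Q_0$ is at most $2C\cN(Q_0)$. We conclude by the John-Nirenberg inequality \cite{JN} and by \eqref{index} with $Q=Q_0$, $z=z_0$, $R=\ell_0$.
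\end{proof}

\subsection{The parabolic problem}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
We begin with item (ii). Let $D=\inf_\om d_\cS^2$. By \eqref{upper} and Proposition \ref{prop:arrival}, the lower limit of $-4t\log\|u(t)\|_{L^2(\om)}$ is at least $D$. If (ii) fails, there are $\de>0$ and $t_n\to0$ such that
$$
\|u(t_n)\|_{L^2(\om)}\le e^{-(D+3\de)/4t_n}.
$$
Choose a ball $B$ with $\ol B\subset\om$ and $\inf_Bd_\cS^2<D+\de$. For $t'>0$, we can write
$$
u(t_n+t')=e^{t'L_D}\bigl(u(t_n)\mathbf 1_\om\bigr)+\tilde u_n(t'),
$$
where $\tilde u_n$ solves \eqref{heat} with data $u(t_n)\mathbf 1_{\Om\setminus\om}$ and $f$. These data are bounded in norm and lie at a distance at least $\rho>0$ from $B$, with $\rho$ independent of $n$. Lemma \ref{lem:speed} and \eqref{upper} give $\|\tilde u_n(t')\|_{L^2(B)}\le Ce^{-\rho^2/5t'}$ for $t'\le1$.

Fix $\te>0$ with $\rho^2/5\te\ge(D+3\de)/4$. For large $n$, we obtain
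\begin{equation}\label{persistence}
\|u(t)\|_{L^2(B)}\le Ce^{-(D+3\de)/4t_n}\le e^{-(D+2\de)/4t} \ \mbox{ for } t_n\le t\le(1+\te)t_n .
\end{equation}
The union of these intervals is not thin. On the other hand, by \eqref{transmutation}, $\sqrt{\pi t}\,u(t)$ is a Laplace transform in the variable $s^2$, evaluated at $1/4t$. By Lemma \ref{lem:AH} and Proposition \ref{prop:arrival},
$$
-4t\log\|u(t)\|_{L^2(B)}\to\tau(B)^2<D+\de
$$
outside a thin set. This contradicts \eqref{persistence}.

We now prove item (i). Let $\mathcal K\subset\Om$ be compact, and cover it by cubes of a grid of small diameter $\ell$. Let $Q$ be one of them, with center $z$, and take $T=T_t$. Item (ii) and \eqref{upper-sup} give
$$
-d_\cS(z)^2-o(1)\le4t\log m(Q)\le4t\log M_T(z,3k_0\ell)\le-d_\cS(z)^2+C\ell+o(1)
$$
as $t\to0^+$, where $C$ depends on $\mathcal K$ but not on $\ell$. By Lemma \ref{lem:remez},
$$
\limsup_{t\to0^+}\int_Q\bigl|4t\log|u(x,t)|+d_\cS(x)^2\bigr|^pdx\le C\ell^p|Q| .
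$$
We sum over the cubes and let $\ell\to0$.

Finally, we prove item (iii). For almost every $x$, the function $w(x,\cdot)$ is integrable against an exponential, and the first formula in \eqref{transmutation} holds at $x$ for all $t$. Let $\tau^*(x)$ be the infimum of its support in $[0,\infty)$. By Lemma \ref{lem:AH}, $-4t\log|u(x,t)|$ has lower limit $\tau^*(x)^2$, and converges to it outside a thin set. Lemma \ref{lem:speed} gives $\tau^*\ge d_\cS$ almost everywhere. By item (i), the convergence to $d_\cS^2$ holds almost everywhere along some sequence of times. Hence $\tau^*=d_\cS$ almost everywhere.
\end{proof}

\subsection{The elliptic problem}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
By \eqref{transmutation} and Proposition \ref{prop:arrival}, for every open set $\om$ and small $\ve$,
\begin{equation}\label{upper-elliptic}
\|U_\ve\|_{L^2(\om)}\le C_\om\,\ve^{-1}e^{-\inf_\om d_\cS/\ve}.
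\end{equation}
By Lemma \ref{lem:AH}, item (ii) holds for each ball of a countable base of $\Om$, outside a thin set depending on the ball. We merge these sets into one thin set $E$, as explained in the Appendix. With \eqref{upper-elliptic}, this gives (ii) for every $\om$.

The function $T=U_\ve(x)\cos(y/\ve)$ is even in $y$ and solves \eqref{lifted} in $\Om_0\times\RR$. By \eqref{upper-elliptic} and the interior estimates,
\begin{equation}\label{upper-elliptic-sup}
\limsup_{\ve\to0^+}\ve\log M_T(x,r)\le-\inf_{B_{2r}(x)}d_\cS \ \mbox{ if } B_{2r}(x)\subset\Om_0 .
\end{equation}
Item (i) thus follows from (ii) and Lemma \ref{lem:remez}, exactly as in the parabolic case. The last assertion follows from Lemma \ref{lem:AH}, since $\tau^*=d_\cS$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Assume first that the data are non-negative. The uniform upper bounds on $u$ and $U_\ve$ come from \eqref{upper-sup} and \eqref{upper-elliptic-sup}.

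Let $B_r(z)$ be a small ball, with $z$ in a compact subset of $\Om$, and set $t'=(1-r)t$. By Theorem \ref{thm:parabolic} (ii), there is $x'\in B_r(z)$ with $-4t'\log u(x',t')\le d_\cS(z)^2+o(1)$. For $x\in B_r(z)$, the parabolic Harnack inequality \cite{AS} gives
$$
u(x,t)\ge u(x',t')\exp\Bigl[-C\Bigl(1+\frac{|x-x'|^2}{t-t'}\Bigr)\Bigr].
$$
Hence $-4t\log u(x,t)\le d_\cS(x)^2+Cr+o(1)$ on $B_r(z)$, and the first formula follows.

For the second, restrict the integral defining $U_\ve(x)$ to $[t_*,t_*+\ve^2]$, with $t_*=\ve\,d_\cS(x)/2$. This gives $U_\ve(x)\ge e^{-(d_\cS(x)+o(1))/\ve}$, locally uniformly in $\Om_0$.

For general data, we apply this to the positive and negative parts. On compact sets where $d_{\cS^+}\ne d_{\cS^-}$, one of the two solutions is exponentially smaller than the other, and $d_\cS=\min(d_{\cS^+},d_{\cS^-})$.
\end{proof}

\subsection{Removing the exceptional set}

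\begin{proof}[Proof of Theorem \ref{thm:laplace}]
In both cases, $d_\cS$ is the Euclidean distance from $\cS$. Given a sequence $\ve_n\to0$, define the lower semicontinuous function
$$
V(x)=\sup_{r>0}\,\liminf_{n\to\infty}\bigl[-\ve_n\log\|U_{\ve_n}\|_{L^2(B_r(x)\cap\Om)}\bigr].
$$
By \eqref{upper-elliptic}, $V\ge d_\cS$. It is enough to prove that $V\le d_\cS$, whatever the sequence. Indeed, this gives item (ii) of Theorem \ref{thm:elliptic} with $E=\varnothing$, and item (i) follows as before.

(i) \emph{A substitute for comparison.} We call a smooth function $\Phi$ \emph{admissible} at $x$ if $P=\na\Phi(x)$ and $H=\na^2\Phi(x)$ satisfy, for some $\beta$,
\begin{equation}\label{admissible}
H+\beta I>0,\qquad \lan HP,P\ran>\beta\,(|P|^2-1).
\end{equation}
Then $V-\Phi$ cannot have a finite local minimum at $x$. Otherwise, we normalize the minimum to be zero. A finite covering shows that $\|e^{\Phi/\ve_n}U_{\ve_n}\|_{L^2(\cU)}\le e^{o(1/\ve_n)}$ on a ball $\cU$ centered at $x$. Lemma \ref{lem:carleman}, with $\kappa=1$ and $\La_1=0$, then gives $V(x)>\Phi(x)$.

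(ii) \emph{A Hopf-type bound.} We claim that, if $V(x_0)>R:=d_\cS(x_0)$, then for some $c>0$
\begin{equation}\label{hopf}
V(x)\ge(1+c)(R-|x-x_0|) \ \mbox{ for every } x\in\Om .
\end{equation}
Choose $\rho,\de>0$ with $\ol{B_\rho(x_0)}\subset\Om$ and $V\ge R+\de$ on this closed ball. For small $\eta>0$, set
$$
\Phi(x)=F(|x-x_0|),\qquad F(r)=\int_r^R\sqrt{1+\eta s^{-3}}\,ds .
$$
The eigenvalues of $H$ are $F''>0$ and $-|F'|/r$. Moreover, $|P|^2-1=\eta r^{-3}$ and $\lan HP,P\ran=\frac32\eta r^{-4}|F'|$. Hence \eqref{admissible} holds with $\beta=\frac54|F'|/r$.

We compare $V$ and $\Phi$ in $\mathcal D=\Om\cap\{\rho<|x-x_0|<R\}$. On the inner sphere, $\Phi\le R+\de$ if $\eta$ is small. On the outer sphere, $\Phi=0$. If $\ol\cS=\pa\Om$, these spheres form the whole of $\pa\mathcal D$.

If $\Om$ is convex, we must also consider $x\in\pa\Om\cap B_R(x_0)$. Let $z\in\ol\cS$ be nearest to $x$, and let $n$ be the outer unit normal at $x$. Then $\lan z-x,n\ran\le0$ and $\lan x-x_0,n\ran\ge\rho$. So the angle between $z-x$ and $x-x_0$ is bounded away from zero. Since $|x-x_0|\ge\rho$ and $\Om$ is bounded, the law of cosines gives
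$$
R\le|z-x_0|\le|x-x_0|+(1-c_1)|z-x|,
$$
with $c_1>0$ independent of $x$. Thus, $\Phi(x)\le\dist(x,\cS)$ if $\eta$ is small.

In both cases, the lower limit of $V-\Phi$ on $\pa\mathcal D$ is non-negative. By item (i), $V\ge\Phi$ in $\mathcal D$, and \eqref{hopf} follows.

(iii) \emph{Normal rays.} Let $\nu$ be the inner unit normal, and let $r_i$ be a radius for the uniform interior sphere condition. We claim that
\begin{equation}\label{normal}
V(z+s\nu(z))=s \ \mbox{ for } z\in\ol\cS,\ 0<s<r_i .
\end{equation}
Let $z\in\cS$. For small $s'>0$, the point $z+s'\nu(z)$ is not in $G$, so $V=s'$ there by Corollary \ref{cor:uniform}. Hence \eqref{hopf} cannot hold for $x_0=z+s\nu(z)$, and $V(x_0)=s$. The case $z\in\ol\cS$ follows by lower semicontinuity.

(iv) \emph{Oblique rays.} Suppose that $V(x_0)>d_\cS(x_0)=R$. Choose coordinates so that a point of $\ol\cS$ nearest to $x_0$ is the origin, $\nu(0)=e_N$, and $x_0=Re$, with
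$$
e=(\sin\te_0,0,\dots,0,\cos\te_0),\qquad 0\le\te_0<\pi/2 .
$$
If $\te_0=0$, which is always so when $\ol\cS=\pa\Om$, then \eqref{hopf} contradicts \eqref{normal}. So let $\te_0>0$, and define
$$
V_0(x)=\liminf_{\rho\to0^+,\ x'\to x}V(\rho x')/\rho \ \mbox{ for } x_N>0 .
$$
This function is lower semicontinuous and homogeneous of degree one. By the inequality $V\ge\dist(\cdot,\pa\Om)$, \eqref{hopf} and \eqref{normal},
$$
V_0(x)\ge x_N,\qquad V_0(x)\ge(1+c)\lan x,e\ran,\qquad V_0(e_N)\le1 .
$$
The set of pairs $(P,H)$ satisfying \eqref{admissible} for some $\beta$ is open, and is invariant under multiplication of $H$ by positive numbers. A strict local minimum of $V_0-\Phi$ is a limit of local minima of $V(\rho\,\cdot)/\rho-\Phi$. Hence $V_0$ also has the property in item (i).

Write $(x_1,x_N)=r(\sin\te,\cos\te)$ and $x''=(x_2,\dots,x_{N-1})$. On the wedge $-\sigma\le\te\le\te_0$, consider
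$$
\Phi_\de=(1+\sigma^2/4)\,r+\sigma x_1-\de|x''|^2/r .
$$
Fix $0<\sigma<\min(\te_0,\frac12\cos\te_0)$ so small that
$$
1+\sigma^2/4-\sigma\sin\sigma<\cos\sigma,\qquad \sigma^2/4+\sigma<c .
$$
Then $\Phi_\de<V_0$ on the two faces of the wedge, while $\Phi_\de(e_N)>V_0(e_N)$. So, on the slice $r=1$, the function $\Phi_\de-V_0$ attains a maximum $m_\de>0$ at a point $x_\de$ interior to the wedge. As $\de\to0$, $m_\de$ increases to a finite limit, and hence
$$
\de|x_\de''|^2\le2(m_{\de/2}-m_\de)\to0 .
$$

By homogeneity, the function
$$
\Psi=\Phi_\de-m_\de r=\alpha r+\sigma x_1-\de|x''|^2/r,\qquad \alpha=1+\sigma^2/4-m_\de,
$$
touches $V_0$ from below at $x_\de$. Since $V_0(x_\de)\ge\cos\te_0$, we have $\frac12\cos\te_0\le\alpha\le2$. Let $e_r$ and $e_\te$ be the polar unit vectors at $x_\de$. As $\de\to0$, the derivatives of $\Psi$ at $x_\de$ are
$$
P=\alpha e_r+\sigma e_1+o(1),\qquad H=\alpha\,e_\te\otimes e_\te+o(1).
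$$
Thus $\lan HP,P\ran\ge\frac12\sigma^2\cos^3\te_0-o(1)$. It follows that \eqref{admissible} holds with a small fixed $\beta>0$, once $\de$ is small. This contradicts the property in item (i).
\end{proof}

\section{Counterexamples}

\begin{ex}[No convergence almost everywhere]\label{ex:pointwise}
Let $\Om$ be the unit ball, $L=\Delta$ and $u_0=0$. Let $\mathcal K$ be a closed ball in $\{x\in\Om: x_1<0<x_N\}$. We construct $f\in C^\infty(\pa\Om)$ such that, for every $x\in\mathcal K$, the zeros of $t\mapsto u(x,t)$ accumulate at $0$. Then $-4t\log|u(x,t)|$ has upper limit $+\infty$ at every point of $\mathcal K$.

Let $z_k=(\sin\frac1k,0,\dots,0,\cos\frac1k)$. For $x\in\mathcal K$, the sequence $|x-z_k|$ is strictly decreasing. So there are small caps $\cS_k$ around $z_k$ with $d_{\cS_{k+1}}<d_{\cS_k}$ on $\mathcal K$. Let $0\le f_k\le1$ be smooth and positive exactly on $\cS_k$, and let $u_k$ be the corresponding solution. By Corollary \ref{cor:uniform}, $u_j/u_k\to0$ uniformly on $\mathcal K$ as $t\to0^+$, if $j<k$.

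We choose inductively $a_k>0$, and then $0<t_k<t_{k-1}/2$, so that
\begin{gather*}
a_k\|f_k\|_{C^k}\le2^{-k},\qquad a_k\le4^{j-k}a_j\min_{\mathcal K}u_j(\cdot,t_j) \ \mbox{ for } j<k,\\
\sum_{j<k}a_ju_j(\cdot,t_k)\le\tfrac13\,a_ku_k(\cdot,t_k) \ \mbox{ on } \mathcal K .
\end{gather*}
Take $f=\sum_k(-1)^ka_kf_k$. Since $u_j\le1$, we get $(-1)^ku(\cdot,t_k)\ge\frac13a_ku_k(\cdot,t_k)>0$ on $\mathcal K$. Hence $u(x,\cdot)$ vanishes in each interval $(t_{k+1},t_k)$. The same construction works for $U_\ve$.
\end{ex}

\begin{ex}[H\"older coefficients]\label{ex:holder}
Let $N\ge3$ and $0<\alpha<1$. Pli\'s \cite{Pl} found a second order elliptic equation, with real $C^\alpha$ coefficients, having a smooth solution $v$ whose support is a half-space.

Near a point of the bounding hyperplane, take $C^{2,\alpha}$ solutions $v_0>0,v_1,\dots,v_N$ such that the ratios $v_j/v_0$ are local coordinates. In these coordinates, $\tilde v=v/v_0$ solves an equation which is also satisfied by all affine functions. That equation therefore has the form $\tr[A\na^2\tilde v]=0$, with $A\in C^\alpha$.

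Let $\Om$ be a small ball around the point, and take $u_0=\tilde v$ and $f=\tilde v|_{\pa\Om}$. Then $u\equiv\tilde v$ vanishes on an open set for all times, although $d_\cS$ is finite.
\end{ex}

\begin{ex}[The set $E$ is needed]\label{ex:thin}
Let $L=\Delta$ and $f=0$. Take a real non-zero $\varphi\in C_c^\infty(\Om)$ in a Gevrey class, so that $|\hat\varphi(\xi)|\le Ce^{-|\xi|^{1/2}}$. Since
$$
\prod_{n\ge1}(1+4^{-n}|\xi|^2)\le e^{C\log^2(2+|\xi|)},
$$
the product $u_0=\prod_{n\ge1}(1-4^{-n}\Delta)\varphi$ converges to a non-zero smooth function, supported in $\supp\varphi$. For $\ve=2^{-k}$, the solution of \eqref{resolvent} is
$$
U_\ve=\prod_{n\ne k}(1-4^{-n}\Delta)\varphi,
$$
and it vanishes identically outside $\supp\varphi$. So $E$ must contain $2^{-k}$ for all large $k$. For the same data, Theorem \ref{thm:parabolic} (i) and (ii) hold with no exceptional times.
\end{ex}

\appendix
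\section{Auxiliary results}

Given countably many thin sets $E_j$, choose $\ve_j>0$ with $\int_{E_j\cap(0,\ve_j)}dt/t\le2^{-j}$. The union $E$ of the sets $E_j\cap(0,\ve_j)$ is thin, and contains all sufficiently small elements of each $E_j$. This is how we merge thin sets.

\begin{lem}[after \cite{AH}]\label{lem:AH}
Let $X$ be a Hilbert space, and let $g:(0,\infty)\to X$ be a non-zero function with $\int_0^\infty e^{-\la_1s}\|g(s)\|\,ds<\infty$. Let $s_*$ be the infimum of its essential support, and set $\hat g(\la)=\int_0^\infty e^{-\la s}g(s)\,ds$. Then $\|\hat g(\la)\|\le Ce^{-s_*\la}$ for $\la\ge\la_1$, and
$$
\la^{-1}\log\|\hat g(\la)\|\to-s_*
$$
as $\la\to\infty$ with $1/\la$ outside a thin set. In particular, the upper limit as $\la\to\infty$ equals $-s_*$.
\end{lem}

\begin{proof}
The upper bound is immediate. The theorem of Ahlfors and Heins \cite{AH} states, in particular, the following. Let $F\not\equiv0$ be bounded and holomorphic for $\operatorname{Re}z>0$, and let $\sigma$ be the largest number such that $e^{\sigma z}F(z)$ is bounded. Then $\la^{-1}\log|F(\la)|\to-\sigma$ as $\la\to+\infty$ outside a set of finite logarithmic measure.

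For each $j$, choose a unit vector $\phi_j\in X$ such that $\lan g,\phi_j\ran$ is not zero on $(0,s_*+1/j)$. We apply the theorem to $F(z)=\lan\hat g(z+\la_1),\phi_j\ran$. By the Paley-Wiener theorem, $\lan g,\phi_j\ran$ vanishes on $(0,\sigma)$, and hence $\sigma\le s_*+1/j$. We conclude by merging the exceptional sets.
\end{proof}

We finally recall two classical estimates for elliptic equations with Lipschitz principal coefficients and bounded lower order terms.

\begin{lem}[\cite{GL,Li}]\label{lem:classical}
There are $r_0>0$ and an integer $k_0\ge2$, depending only on $N$ and $\La$, with the following properties.
\begin{enumerate}[(i)]
\item Let $T\not\equiv0$ solve \eqref{lifted} in $\cB_{k_0R}(x)$, and let $0<r\le R\le r_0$. Then $M_T(x,r)>0$ and
$$
\log\frac{M_T(x,2r)}{M_T(x,r)}\le C\Bigl(1+\log\frac{M_T(x,k_0R)}{M_T(x,R)}\Bigr),
$$
where $C$ depends only on $N$ and $\La$.
\item Let $T$ solve \eqref{lifted} in $\cB_{2r}(x)$, $r\le r_0$, and be even in $y$. If $B'\subseteq B_r(x)$ is a ball of radius $\te r$, then
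$$
M_T(x,r)\le C\Bigl(\sup_{B'}|T(\cdot,0)|\Bigr)^\alpha M_T(x,2r)^{1-\alpha},
$$
where $C$ and $\alpha\in(0,1)$ depend only on $N$, $\La$ and $\te$.
\end{enumerate}
\end{lem}

Item (i) is the doubling inequality given by the almost monotonicity of the frequency function \cite{GL}. Item (ii) is the stability estimate for the Cauchy problem (\cite[Lemma 4.3]{Li}), followed by the three-ball inequality along a chain of balls. In our case, $T_y=0$ on $\{y=0\}$, and the tangential gradient is controlled by interpolation between $\sup_{B'}|T(\cdot,0)|$ and the interior $C^2$ estimate.

\end{document}
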